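# A short proof of the threshold theorem for relative hyperbolicity of random right-angled Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrstock, Çiçeksiz and Falgas-Ravry showed that the right-angled Coxeter group of $G(n,p)$ ceases to be relatively hyperbolic between $p=1/(4\sqrt{n\log n})$ and $p=\sqrt{\sqrt6-2}/\sqrt n$. We give a short proof of both bounds, with better constants. It uses only the Behrstock–Hagen–Sisto criterion and elementary probability. A small addition shows that the threshold has order $1/\sqrt{n\log n}$, which disproves a conjecture of Behrstock, Çiçeksiz and Falgas-Ravry.

## 1. Introduction

The right-angled Coxeter group $W_\Gamma$ of a finite graph $\Gamma$ has one generator of order two for each vertex and one commutation relation for each edge. We take $\Gamma\sim G(n,p)$, the Erdős–Rényi random graph on $[n]=\{1,\dots,n\}$. Logarithms are natural, and *a.a.s.* means with probability tending to $1$ as $n\to\infty$.

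### Previous results

Behrstock, Hagen and Sisto [8] characterised relative hyperbolicity of $W_\Gamma$ in terms of $\Gamma$, and showed that it holds a.a.s. for $p=o(n^{-5/6})$. For $p$ not too close to $1$, Behrstock, Falgas-Ravry, Hagen and Susse [6] showed that it fails a.a.s. when $p\ge5\sqrt{\log n/n}$. Behrstock, Falgas-Ravry and Susse [7] lowered this to $p\ge(\sqrt{\sqrt6-2}+\varepsilon)/\sqrt n$.

The best result we know of is the main theorem of Behrstock, Çiçeksiz and Falgas-Ravry [4, Theorem 1.1]. It states that a.a.s. $W_\Gamma$ is

- relatively hyperbolic if $p\le 1/(4\sqrt{n\log n})$;
- not relatively hyperbolic if $p\ge\sqrt{\sqrt6-2}/\sqrt n$.

Their first bound rests on an extremal theorem, proved by induction on the order of thickness using trees of subgraphs. Their second rests on the branching-process and sprinkling analysis of square percolation in [7], together with a modification sketched in [4].

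### What is new

**Theorem 1.** *Let $\Gamma\sim G(n,p)$ and fix any $c>0$.*

*(i) If $p\le 1/(3\sqrt{n\log n})$, then a.a.s. $W_\Gamma$ is relatively hyperbolic.*

*(ii) If $p\ge c/\sqrt n$, then a.a.s. either $W_\Gamma$ is not relatively hyperbolic or $\Gamma$ has at most one non-edge. In particular, if also $n^2(1-p)\to\infty$, then a.a.s. $W_\Gamma$ is not relatively hyperbolic.*

A graph with at most one non-edge gives a finite or virtually cyclic group. The statement in [4] does not mention this case. If such groups count as relatively hyperbolic, as they do in [8] and here, then the condition $n^2(1-p)\to\infty$ is necessary: without it, the probability that $\Gamma$ is complete does not tend to $0$. If they are excluded by convention, then (ii) gives the conclusion of [4] all the way to $p=1$. Either way, Theorem 1 contains the theorem of [4] at full strength.

The proof makes two simplifications.

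- For (i) we keep the outline and the extremal inequality of [4]. We reprove the inequality in a few lines by splitting a graph into just two parts. Orders of thickness and trees of subgraphs are not needed.
- For (ii) we drop square percolation altogether. We grow a single set one vertex at a time. The expected waiting times form a convergent series, so Markov's inequality replaces the branching process.

Changing one step of the proof gives the true order of the threshold.

**Theorem 2.** *The conclusion of Theorem 1(ii) holds for all $p\ge 30/\sqrt{n\log n}$.*

Thus the threshold is $\Theta(1/\sqrt{n\log n})$. This disproves [4, Conjecture 1.6(i)], which predicts relative hyperbolicity whenever $p=o(1/\sqrt n)$. Sections 2–4 prove Theorem 1. Section 5 is needed only for Theorem 2.

Our growth process is a variant of two-neighbour bootstrap percolation, which was analysed on $G(n,p)$ in [10]. In that model, contagious pairs appear at $p$ of order $1/\sqrt{n\log n}$, by Feige, Krivelevich and Reichman [9]; Angel and Kolesnik [2] found the sharp constant. The restarting device in Section 5 is taken from [9]. The passage to a set of logarithmic size in Section 3 goes back to Aizenman and Lebowitz [1] and is also used in [3, 4]. We use no results from these papers.

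Throughout, $n$ is sufficiently large. Estimates are uniform in each range of $p$ considered, so the ranges may be treated separately.

## 2. The criterion

Fix a graph $\Gamma$. A *non-edge* is a pair of distinct non-adjacent vertices, and $e(S)$ is the number of edges inside a vertex set $S$. A vertex $v\notin S$ *attaches* to $S$ if it has two non-adjacent neighbours in $S$.

The *thick* vertex sets are those generated by the following rules.

- **(T1)** A set inducing a $4$-cycle is thick.
- **(T2)** If $S$ is thick and $v$ attaches to $S$, then $S\cup\{v\}$ is thick.
- **(T3)** If $A$ and $B$ are thick and $A\cap B$ contains a non-edge, then $A\cup B$ is thick.

Our only input from group theory is the following, which is also the starting point of [4].

**Criterion** ([8, Theorems I and II], with [5, Corollary 7.9]). *The group $W_\Gamma$ is hyperbolic relative to a possibly empty collection of proper subgroups if and only if $V(\Gamma)$ is not thick.*

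## 3. Proof of Theorem 1(i)

A *cherry* is a set of three vertices inducing a path. A *piece* is a cherry or a thick set.

> $(*)$ Every thick set $T$ is the union of two smaller pieces $A,B$ whose intersection contains a non-edge.

To see this, consider the last step in a shortest derivation of $T$. A $4$-cycle is the union of two cherries sharing a non-edge. Rule (T2) glues a cherry to a thick set along a non-edge. Rule (T3) already has the required form.

Put $\delta(S)=2|S|-e(S)$. Counting edges gives, for all vertex sets $S$ and $A$,
$$\delta(S\cup A)\le\delta(S)+\delta(A)-\delta(S\cap A).\tag{1}$$
Call a set *admissible* if it is a non-edge or has at least three vertices. Every set containing a non-edge is admissible. The next lemma is the inequality of [4, Theorem 3.1].

**Lemma 3.** *If $T$ is a piece and $I\subseteq T$ is admissible, then $\delta(T)\le\delta(I)$. In particular, taking $I$ to be a non-edge, $e(T)\ge2|T|-4$.*

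*Proof.* We use induction on $|T|$. In a cherry, both admissible subsets have $\delta=4$. Otherwise write $T=A\cup B$ as in $(*)$.

The claim says that at least $2|T\setminus I|$ edges of $T$ are not inside $I$. So it suffices to prove it after deleting all edges between $A\setminus B$ and $B\setminus A$. This leaves the graphs induced on $A$ and $B$ unchanged, and $I$ remains admissible.

By (1) and induction, $\delta(S\cup A)\le\delta(S)$ whenever $S\cap A$ is admissible, and likewise for $B$. Hence, if $I\cap A$ is admissible,
$$\delta(I)\ge\delta(I\cup A)\ge\delta(I\cup A\cup B)=\delta(T).$$
The second inequality holds because $(I\cup A)\cap B$ contains a non-edge. The case where $I\cap B$ is admissible is symmetric. Applying this to a non-edge of $A\cap B$ also shows that $\delta(T)\le4$.

In the remaining case, $I\cap A$ and $I\cap B$ have at most two vertices each, so $e(I)\le2$. Since $I$ is admissible, $\delta(I)\ge4\ge\delta(T)$. ∎

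Suppose that $[n]$ is thick. Take a smallest thick set with more than $2\log n$ vertices, and let $m$ be its size. Its two pieces in $(*)$ have at most $2\log n$ vertices each, so $m\le4\log n$. By Lemma 3, it spans at least $2m-4$ edges.

For a given $m$, the probability that some $m$-set spans this many edges is at most
$$\binom nm\binom{\binom m2}{2m-4}p^{2m-4}
\le\Big(\frac{en}m\Big)^m\frac{(m^2p/2)^{2m-4}\,(2m)^4}{(2m/e)^{2m}}
=\Big(\frac4{mp}\Big)^4\Big(\frac{e^3mnp^2}{16}\Big)^m .$$
The left side increases with $p$, so we may take $p=1/(3\sqrt{n\log n})$. Write $m=x\log n$ with $2\le x\le4$. Since $e^3/144<1/7$, the right side is $O(n^{2-x\log(7/x)})$.

The concave function $x\log(7/x)$ exceeds $2.2$ at $x=2$ and at $x=4$, and hence on $[2,4]$. Summing over $m$, the probability that $[n]$ is thick is $O(n^{-0.2}\log n)$. The criterion now gives (i). ∎

## 4. Proof of Theorem 1(ii)

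Call a set *grown* if it can be listed as $v_1,v_2,\dots,v_k$ so that $v_1v_2$ is a non-edge and each later vertex attaches to the set of its predecessors.

*A grown set with at least two non-edges is thick.* Indeed, let $v_iv_j$, with $i<j$, be a non-edge other than $v_1v_2$, chosen with $j$ minimal. Each of $v_3,\dots,v_j$ is adjacent to both $v_1$ and $v_2$, since there is no other non-edge among its predecessors. So $i\ge3$, and $v_1v_iv_2v_j$ is an induced $4$-cycle. The other vertices can now be added in order by (T2).

It therefore suffices to prove that
$$\text{a.a.s. either $\Gamma$ is complete or $[n]$ is grown.}\tag{2}$$

Suppose first that $1-p\le n^{-7/4}$. The expected number of pairs of non-edges sharing a vertex is at most $n^3(1-p)^2=o(1)$. So a.a.s. the ends of any non-edge are adjacent to all other vertices, which gives (2). From now on, assume that $1-p\ge n^{-7/4}$.

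### 4.1. A seed is enough

Fix a partition $[n]=X\sqcup Y$ with $|X|=\lceil n/2\rceil$, and expose the induced graph $\Gamma[X]$. For $S\subseteq X$, let $\rho(S)$ be the conditional probability that a given vertex of $Y$ attaches to $S$. If $S$ contains a non-edge, then $\rho(S)\ge p^2$. A *seed* is a grown set $S\subseteq X$ with
$$np\,\rho(S)\ge n^{0.07}.$$

**Lemma 4.** *Conditional on any outcome of $\Gamma[X]$ that contains a seed, $[n]$ is grown with probability $1-o(1)$, uniformly in that outcome.*

*Proof.* Fix a seed $S$, and let $U$ be the set of vertices of $Y$ that attach to $S$. Then $S\cup U$ is grown. For $v\notin S$, let $U_v$ be the set of neighbours of $v$ in $U$. It suffices to show that a.a.s. every $U_v$ contains a non-edge, since then all remaining vertices attach to $S\cup U$.

Fix $v\notin S$. The size of $U_v$ is binomial with mean
$$\mu=|Y\setminus\{v\}|\,p\,\rho(S)\ge np\,\rho(S)/3\ge n^{0.07}/3 .$$
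By Chernoff's bound, $\mathbb P(|U_v|<\mu/2)\le e^{-\mu/8}$. The set $U_v$ is determined by the pairs between $Y\setminus\{v\}$ and $S\cup\{v\}$, and none of these pairs lies inside $U_v$. A set of at least $\mu/2$ vertices contains at least $\mu^2/10$ pairs, so
$$\mathbb P(U_v\text{ contains no non-edge})\le e^{-\mu/8}+e^{-(1-p)\mu^2/10}.$$

If $p\le1/2$, then $(1-p)\mu^2\ge n^{0.14}/18$. If $p>1/2$, then $\mu\ge np^3/3\ge n/24$, so $(1-p)\mu^2\ge n^{1/4}/576$. In both cases the probability is $o(1/n)$. A union bound over $v$ finishes the proof. ∎

### 4.2. Finding a seed

It remains to show that $X$ a.a.s. contains a seed. Since $1-p\ge n^{-7/4}$, the set $X$ a.a.s. contains a non-edge. If $p\ge n^{-0.31}$, then $np^3\ge n^{0.07}$, so this non-edge is already a seed. We may therefore assume that
$$(n\log n)^{-1/2}\le p\le n^{-0.31}.$$
Put $K=\lceil n^{0.3}\rceil$, so that $Kp\to0$.

**Lean sets.** Call a grown set of size $k$ *lean* if it spans exactly $2k-4$ edges. A non-edge is lean, and so is an induced $K_{2,t}$.

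Let $S$ be lean of size $k$, where $2\le k\le K$, and let $v$ be a vertex whose pairs with $S$ are unexposed. If the neighbourhood of $v$ in $S$ is exactly a non-edge, then $S\cup\{v\}$ is lean. This happens with probability
$$r_k=\left(\binom k2-2k+4\right)p^2(1-p)^{k-2}\ \ge\ \frac{k^2p^2}{10}.\tag{3}$$
Here we used $Kp\to0$ and the fact that $\binom k2-2k+4-k^2/9=(k-3)(7k-24)/18\ge0$ for all integers $k$.

In particular, *a lean set $S\subseteq X$ of size $K$ is a seed*, because
$$np\,\rho(S)\ge np\,r_K\ge n^{1.6}p^3/10\ge n^{0.07}.$$

**The scan.** Start with a lean set $S$ of size $s$ and a list of further vertices. Suppose that the pairs within the list, and between the list and $S$, are unexposed. Go through the list once. For each vertex, expose its pairs with the current set $S$, and add it to $S$ if its neighbourhood in $S$ is exactly a non-edge. Stop when $|S|=K$.

Each step exposes only new pairs. If the list were infinite, the number of vertices examined would therefore be
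$$\tau_s=G_s+G_{s+1}+\dots+G_{K-1},$$
where the $G_k$ are independent geometric variables with means $1/r_k$. So a scan of a list of length $N$ produces a seed with probability $\mathbb P(\tau_s\le N)$. By (3),
$$\mathbb E\,\tau_s\le\sum_{k\ge s}\frac{10}{k^2p^2}\le\frac{10}{(s-1)p^2}.\tag{4}$$

**Starting the scan.** Only now do we use $p\ge c/\sqrt n$. Fix an integer $t\ge2$ and disjoint sets $X_1,X_2,X_3\subseteq X$, each of size $N=\lfloor n/6\rfloor$. Then $Np^2\ge c^2/7$.

Choose $\lfloor N/2\rfloor$ disjoint pairs in $X_1$, and expose the edges between $X_1$ and $X_2$. The numbers of common neighbours in $X_2$ of the chosen pairs are independent $\operatorname{Bin}(N,p^2)$ variables. By the Poisson limit theorem and monotonicity in $p$, each is at least $t$ with probability bounded away from $0$. So a.a.s. some pair has $t$ common neighbours.

Select one such pair and $t$ of its common neighbours. The $\binom t2+1$ unexposed pairs among these vertices are a.a.s. all non-edges, since $p\to0$. We obtain an induced $K_{2,t}$, which is a lean set of size $t+2$.

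Now scan $X_3$, starting from this set. By (4) and Markov's inequality,
$$\mathbb P(X\text{ contains no seed})\le o(1)+\frac{10}{tNp^2}\le o(1)+\frac{70}{tc^2}.$$
Since $t$ is arbitrary, $X$ a.a.s. contains a seed. Lemma 4 gives (2), and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Only the step "Starting the scan" needs replacing. We must find a seed when $30/\sqrt{n\log n}\le p\le n^{-0.31}$.

We first bound the probability that a scan started from a single non-edge succeeds. Put $a=\frac15\log n$ and $\lambda=a^2p^2/10$. Then $\lambda\ge3.6(\log n)/n$, and $\lambda/r_k\le a^2/k^2$ by (3). Summing a geometric series gives $\mathbb E(1+\lambda)^{-G_k}=(1+\lambda/r_k)^{-1}$. Hence
$$\mathbb E(1+\lambda)^{-\tau_2}\ge\prod_{k\ge1}\Big(1+\frac{a^2}{k^2}\Big)^{-1}
\ge\exp\Big(-\int_0^\infty\log\Big(1+\frac{a^2}{x^2}\Big)\,dx\Big)=e^{-\pi a}=n^{-\pi/5}.$$
On the other hand,
$$\mathbb E(1+\lambda)^{-\tau_2}\le\mathbb P(\tau_2\le n/4)+(1+\lambda)^{-n/4}\le\mathbb P(\tau_2\le n/4)+n^{-0.9+o(1)}.$$
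Since $\pi/5<2/3$, it follows that
$$(1-p)\,\mathbb P(\tau_2\le n/4)\ge n^{-2/3}.\tag{5}$$

Now start with $R=X$ and make $\lfloor n/(5K)\rfloor\ge n^{0.7}/6$ attempts. In each attempt, let $S$ consist of two vertices of $R$. If they are non-adjacent, scan the rest of $R$ starting from $S$. Whatever the outcome, delete the final set $S$ from $R$.

Each attempt deletes at most $K$ vertices, so $|R|\ge3n/10$ throughout. Every pair exposed during an attempt meets the set that is then deleted. So at the start of each attempt, all pairs inside $R$ are unexposed.

By (5), each attempt produces a seed with probability at least $n^{-2/3}$, conditional on the earlier attempts. The probability that all attempts fail is therefore at most $\exp(-n^{1/30}/6)=o(1)$. Lemma 4 again gives (2). ∎
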